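# High-Rate Point-to-Multipoint Quantum Key Distribution without Trusting the Other Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous-variable quantum key distribution lets one transmitter serve many receivers through a passive splitter. The best known rates for such networks assume that the other receivers measure their light and report it honestly. Here we remove this assumption at no cost in asymptotic rate. A short hash challenge forces a dishonest receiver to know the data that the transmitter has decoded for it, so these data can be used to bound the eavesdropper. We prove composable security against general attacks by an eavesdropper allied with malicious users. For coherent states and heterodyne detection on a pure-loss network, we find the exact key capacity region for every family of possible coalitions. With squeezed states and joint decoding, all users simultaneously exceed the repeaterless bound of their own links, although none trusts any other. When the users are honest, the same prepare-and-measure protocol approaches the full capacity region of the pure-loss broadcast channel without quantum memory.

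Quantum key distribution (QKD) provides keys whose secrecy does not depend on the computing power of an adversary [1]. Continuous-variable (CV) protocols [2] suit access networks, because a pulse divided by a passive splitter gives every receiver usable data. Bian *et al.* [3] built a point-to-multipoint (PTMP) protocol on this observation, and multi-user experiments have followed [4–7].

However, each user's key is threatened by the light that reaches the others. Refs. [3,4] treat the eavesdropper and the other users as separate adversaries, and Ref. [5] uses a hierarchy of trust. The collaborative analysis of Refs. [6,7] gives Eve the other users' outcomes, but assumes that their modes were really measured. A disclosed sample cannot verify this, since a user with a quantum memory can measure the sampled positions and keep the rest. The known safe alternative gives all other modes to Eve [5,8], which lowers the rate. A second gap concerns the ultimate limit. Takeoka, Seshadreesan and Wilde [9] reached the capacity region of the pure-loss broadcast channel by quantum state merging, and noted that their CV-QKD protocol falls far short of it.

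In this article, we address both gaps by changing the post-processing. The transmitter decodes all users' data jointly, tests the decoded data, and challenges every user for a random hash. We show that a coalition which passes can be treated as having announced its data. It then plays the role of an untrusted relay, as in measurement-device-independent QKD [10].

With coherent states, the collaborative rate of Ref. [6] now holds against malicious users and general attacks, and it is optimal for heterodyne receivers on a pure-loss network. With squeezed states, consider a large ideal network that delivers half of the light. Its total rate approaches 0.86 bit per pulse with no trust between users. The coherent-state upper limit of Refs. [6,7] is 0.56 bit, and the capacity is 1 bit.

## Results

### PTMP protocol

We use natural logarithms and set the vacuum variance to 1. The users form the set $[N]$. For a vector $a$ and $S\subseteq[N]$, we write $a(S)=\sum_{i\in S}a_i$ and $S^c=[N]\setminus S$.

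A Gaussian measurement with *seed* $\mathrm{diag}(\zeta,1/\zeta)$ projects onto displaced pure Gaussian states with that covariance matrix. Heterodyne detection is $\zeta=1$, and homodyne detection is the limit $\zeta\to0$. Every Bob uses one fixed seed, so no basis is chosen.

In the entanglement-based picture, Alice measures mode $A$ of a two-mode squeezed vacuum of variance $V$, using a seed $\zeta_A\le1$. This is equivalent to sending Gaussian-modulated states with $x$-variance $V_s=(V\zeta_A+1)/(V+\zeta_A)$. They are coherent states when $\zeta_A=1$.

Let $\gamma$ be the covariance matrix of $AB_1\dots B_N$ for which the network is designed. It may include any loss and excess noise. Let $\Gamma$ be the direct sum of the seeds, and fix $\delta>0$ and $\Delta=\delta^2$. A record of $n$ vectors $v_t\in\mathbb R^{2N+2}$ *passes the test* if

$$\Big\|\frac1n\sum_{t=1}^n v_tv_t^{T}-(\gamma+\Gamma)\Big\|\le\delta. \tag{1}$$

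**Box 1. The protocol.** All hash maps are independent, uniformly random, binary linear and public. Classical channels are authenticated. Bob $i$ shares a pad of $m_i+k$ bits with Alice.

1. **State preparation.** Alice sends $n$ states and keeps her data $x$.
2. **Measurement.** Bob $i$ obtains $y_i\in\mathbb R^{2n}$. He rounds each entry to the nearest point of $\Delta\mathbb Z\cap[-n,n]$ and stores the result as a bit string $\bar y_i$.
3. **Error correction.** Bob $i$ sends an $m_i$-bit syndrome $\sigma_i=f_i\bar y_i$, encrypted with his pad. Alice looks for a unique tuple $\hat y=(\hat y_1,\dots,\hat y_N)$ that has these syndromes and for which $(x,\hat y)$ passes the test. She does not yet reveal whether she found one.
4. **Challenge.** After all syndromes have arrived, Alice draws $k$-bit hash maps $G_i$. Bob $i$ returns $G_i\bar y_i$, encrypted. Alice accepts if decoding succeeded and every answer equals $G_i\hat y_i$.
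5. **Privacy amplification.** On acceptance, Alice draws $\ell_i$-bit hash maps $F_i$. Her keys are $F_i\hat y_i$, and Bob $i$'s key is $F_i\bar y_i$.

Encrypted syndromes come from Ref. [3], and testing after error correction from Ref. [11]. Here the encryption keeps the coalition's view independent of the honest data until it has answered. Each block repays the pad for the next, so over many blocks the initial pad is a vanishing fraction of the output.

### Security analysis

Let $\mathcal A$ be the family of possible coalitions. The actual coalition $C\in\mathcal A$ is unknown to the honest users $H=C^c$. Eve and $C$ form one adversary, who controls the whole channel, has unlimited quantum memory and may send any messages on behalf of $C$. The devices of Alice and the honest Bobs work as modelled.

Following Ref. [12], the protocol is $\varepsilon$-secure if

$$\tfrac12\big\|\rho^{\rm acc}_{K^A_HK^B_HE'}-\pi_H\otimes\rho^{\rm acc}_{E'}\big\|_1\le\varepsilon .$$

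Here $\rho^{\rm acc}$ is the unnormalized state on acceptance, and $\pi_H$ describes matching, uniform, mutually independent keys. The system $E'$ contains everything the adversary holds, including the transcript and Alice's keys for $C$.

Rates are evaluated on the Gaussian state with covariance $\gamma$, purified by $E$, with outcomes $X,Y_1,\dots,Y_N$. Write $h$ for differential entropy and $\mathsf S$ for von Neumann entropy. For $S\subseteq H$, purity gives

$$h(Y_S|EY_C)=h(Y_S|Y_C)+\mathsf S(AB_{H\setminus S}|Y_CY_S)-\mathsf S(AB_H|Y_C), \tag{2}$$

where the last two terms are entropies of conditional Gaussian states.

**Theorem 1.** *Let $R_1,\dots,R_N\ge0$. Suppose that some $s\in\mathbb R^N$ satisfies*

$$s(S)>h(Y_S|XY_{S^c})\qquad\text{for all nonempty }S\subseteq[N], \tag{3}$$

$$s(S)+R(S)<h(Y_S|EY_C)\qquad\text{for all }C\in\mathcal A\text{ and nonempty }S\subseteq C^c. \tag{4}$$

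*Then there are $\delta,\kappa,c>0$ such that, with*

$$k=\lceil\kappa n\rceil,\qquad m_i=\Big\lceil \frac{n(s_i-2\ln\Delta)}{\ln2}\Big\rceil,\qquad \ell_i=m_i+k+\Big\lceil\frac{nR_i}{\ln 2}\Big\rceil,$$

*the following hold for all large $n$.*

*(i) The protocol is $e^{-cn}$-secure for every $C\in\mathcal A$ and every attack.*

*(ii) If all users are honest and the channel is memoryless and Gaussian with covariance $\gamma$, the protocol aborts with probability at most $e^{-cn}$.*

Thus $R_i$ is Bob $i$'s net rate after the pad is repaid. The proof is in Methods, and Supplementary Note 6 extends it to trusted detector loss and noise.

The important feature of Eq. (4) is that it conditions on the classical outcomes $Y_C$ rather than on the modes $B_C$, although the coalition is never assumed to measure. Let $\mathcal A$ contain all subsets, and write $Y_{-i}$ for the outcomes of everyone but Bob $i$. By the chain rule and strong subadditivity, the conditions with $S=\{i\}$ and $C=S^c$ imply all others. The choice $s_i\downarrow h(Y_i|X)$ gives

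$$R_i=I(X:Y_i)-\chi(Y_i:EY_{-i}), \tag{5}$$

provided these rates are positive. Here $\chi$ is the Holevo information. This is the formula of Ref. [6] at unit reconciliation efficiency, now valid without honest measurements or honest reports.

Joint decoding improves on Eq. (5). In a symmetric network $h(Y_S|XY_{S^c})/|S|$ is nondecreasing in $|S|$, so we may take $s_i\downarrow h(Y_{[N]}|X)/N$. Each user then gains

$$\frac1N\Big[\sum_jh(Y_j|X)-h(Y_{[N]}|X)\Big].$$

This is positive whenever the users' noises are correlated, as happens with excess noise in the feeder fiber or with a squeezed source.

Part (i) uses no property of the syndrome maps, and only requires that the decoded record passes the test. Any practical code that recovers the rounded data may therefore be substituted, at the cost of its longer syndrome.

### Performance of the protocol

We now take a pure-loss network. Bob $i$ receives a fraction $\eta_i>0$ of the light. Write $\eta_S=\sum_{i\in S}\eta_i$ and $T=\eta_{[N]}<1$. Eve receives $\eta_E=1-T$. With $g(z)=(1+z)\ln(1+z)-z\ln z$, define

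$$\Phi_\mu(u)=\ln(1+u\mu)+g\Big(\frac{\eta_E\mu}{1+u\mu}\Big)-g(\eta_E\mu). \tag{6}$$

**Theorem 2.** *Suppose Alice sends coherent states of mean photon number at most $\mu>0$ and the receivers use heterodyne detection. The capacity region of net key rates consists of the vectors $R\ge0$ with*

$$R(S)\le\Phi_\mu(\eta_S+\eta_C)-\Phi_\mu(\eta_C)\qquad\text{for all }C\in\mathcal A,\ S\subseteq C^c. \tag{7}$$

*Box 1 approaches it against malicious coalitions. No modulation or interactive post-processing with $O(n)$ pad bits exceeds it, even if the coalition follows the protocol and only passes its data to Eve.*

On this network, malicious users therefore cost exactly as much as curious ones. The proof is in Supplementary Notes 4 and 5.

Theorem 2 also bears on the formula of Ref. [3]. Take $\eta_i=\eta=T/N$, $N\ge2$, and ideal detection and reconciliation. When its Holevo term dominates, that formula gives the total $N\Phi_\mu(\eta)$. Since $\Phi_\mu$ is strictly concave and vanishes at zero, this exceeds the bound $\Phi_\mu(T)$, so keys of that length cannot be jointly secret. This confirms the warning about double counting in Ref. [7].

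Higher rates need a different source or receiver. Define

$$\mathcal P_C=\Big\{R\ge0:\ R(S)\le\ln\Big(1+\frac{\eta_S}{\eta_E+\eta_C}\Big)\text{ for all }S\subseteq C^c\Big\}.$$

By Ref. [9], $\mathcal P_\emptyset$ is the key capacity region with arbitrary quantum operations, unlimited public discussion and no energy constraint.

**Theorem 3.** *With squeezed states, the closure of the rates achieved by Box 1 contains the Minkowski sum*

$$\tfrac12\,\mathcal P_\emptyset+\tfrac12\bigcap_{C\in\mathcal A}\mathcal P_C . \tag{8}$$

*For $\mathcal A=\{\emptyset\}$, this is the whole capacity region. In a symmetric network with arbitrary coalitions and fixed squeezed variance $V_s$, every user approaches*

$$R=-\frac12\ln(1-\eta)-\frac1{2N}\ln\big[1-(1-V_s)T\big]. \tag{9}$$

The proof is in Supplementary Note 4. The rates are approached in the homodyne limit with large modulation, and Eq. (8) also requires $V_s\to0$.

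The repeaterless bound of one link is $-\ln(1-\eta)$ [13]. Equation (9) exceeds it exactly when

$$1-(1-V_s)T<(1-T/N)^N .$$

For every $N\ge2$ this holds once $V_s$ is small enough. For example, $N=8$ and $T=0.8$ need no more than 6 dB of squeezing, since $0.4<0.9^8$. The rates are continuous in $\gamma$, so the advantage survives a small excess noise.

Squeezing is known to double the point-to-point rate at high loss, up to the repeaterless bound [13]. The excess over that bound is a network effect. Sub-shot-noise light makes the users' noises anticorrelated, so each syndrome helps Alice decode the others. The bound is not contradicted, because the other users act as untrusted stations.

**Table I.** Total rate of a symmetric pure-loss network, with $L=-\ln(1-T)$. The entries are closed forms for large modulation and ideal squeezing, followed by $N\to\infty$.

| Scheme | Trust in other users | Nats per pulse | Bits at $T=1/2$ |
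|---|---|---|---|
| Coherent, other modes given to Eve [5,8] | none | $T/2$ | 0.36 |
| Coherent, collaborative [6,7] | honest measurement | $1-(1-T)L/T$ | 0.44 |
| **Coherent, Theorem 2** | **none** | $1-(1-T)L/T$ | **0.44** |
| Coherent, upper limit of [6,7] | full | $L/T-1$ | 0.56 |
| Sum of the single-link bounds [13] | – | $T$ | 0.72 |
| **Squeezed, Theorem 3** | **none** | $(T+L)/2$ | **0.86** |
| **Squeezed, Theorem 3** | full | $L$ (capacity) | **1** |

For every $N$, the squeezed-state total without trust is at least $(T+L)/2$. It exceeds the upper limit of Refs. [6,7] for $T\le0.9$. For $T\le0.6$, it also exceeds the total claimed by the formula of Ref. [3], at any modulation variance.

## Discussion

In this work, we have shown that a PTMP network can use every receiver's data in its security analysis without trusting the receivers. The extra step is a challenge of the kind already used to verify error correction. For coherent states, the optical hardware is unchanged.

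General-attack security of point-to-point CV-QKD is known [14,15], and Ref. [15] gives explicit finite-key bounds. Our contributions are the reduction from malicious users to announced data, the resulting multi-user rate regions, and their optimality in the two cases above.

Three limitations remain. We prove exponential decay of the error but do not give practical block lengths. Any user can force an abort, and an abort consumes the pads. Finally, when users may be malicious, we do not know whether a prepare-and-measure protocol can close the gap between Eq. (8) and $\mathcal P_\emptyset$.

## Methods

### Extracting the data of dishonest users

The following lemma is a form of the quantum Goldreich–Levin argument of Adcock and Cleve [16].

**Lemma 1.** *Let $G$ be a uniformly random linear map from bit strings of a fixed length to $k$ bits. For each $G$, let $\{P^G_v\}_v$ be a POVM. Put $O_w=\mathbb E_GP^G_{Gw}$, and let $\Pi_w$ be the spectral projector of $O_w$ on $(2^{1-k},1]$. Then $\sum_w\Pi_w\le4^kI$.*

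*Proof.* Let $e_w(G,v)=\mathbf 1[Gw=v]-2^{-k}$. Then

$$\mathbb E_G\sum_ve_w(G,v)\,e_{w'}(G,v)=\Pr[Gw=Gw']-2^{-k}=(1-2^{-k})\,\delta_{ww'}. \tag{10}$$

Also $O_w-2^{-k}I=\mathbb E_G\sum_ve_w(G,v)P^G_v$. For any vector $\phi$, apply Bessel's inequality to the function $(G,v)\mapsto P_v^G\phi$:

$$\sum_w\|(O_w-2^{-k}I)\phi\|^2\le\mathbb E_G\sum_v\|P^G_v\phi\|^2\le\|\phi\|^2 .$$

The claim follows from $\Pi_w\le4^k(O_w-2^{-k}I)^2$. ∎

### Secrecy and correctness

For a state of $\bar y_H$ and the adversary, let $\mathfrak D$ be the trace-norm distance between the hashed output and the ideal output, averaged over the maps $F_i$. It is a seminorm bounded by $2\|\cdot\|_1$. It does not increase under trace-nonincreasing quantum operations of the adversary. Supplementary Notes 1–3 prove the following bound, which covers the case where the coalition announces its data.

**Proposition.** *Under Eq. (4), for small enough $\delta$ there is $c_1>0$, independent of $\kappa$, such that the following holds for large $n$. Fix a string $w$ and a vector $\psi$ on $A^nB_H^nE$. Let $\mathcal E$ be any measurable set of outcomes $(x,y_H)$ on which $(x,\bar y_H,w)$ passes the test. Then the unnormalized state $\omega$ of $\bar y_H$ and $E$ on $\mathcal E$ obeys*

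$$\mathfrak D(\omega)\le2^{Nk}e^{-c_1n}\|\psi\|^2 .$$

We now prove Theorem 1(i) in four steps.

*Step 1: honest users.* The tuple $\hat y$ is fixed before the challenge. Hence acceptance with $\hat y_H\ne\bar y_H$ has probability at most $N2^{-k}$, and we discard this event. The honest answers are then automatically correct. The honest ciphertexts are uniform and independent of the data, so the adversary could generate them herself, together with the honest users' challenges. Fix the public maps $f_i$.

*Step 2: the accepted state.* Purify the adversary's actions. After she sends the syndromes $\sigma$ of $C$, the state is a vector $\psi^\sigma$ on $A^nB_H^nE$, with $\sum_\sigma\|\psi^\sigma\|^2=1$. The honest measurements commute with her actions. Put $d=(x,y_H,\sigma)$ and $\phi_d=\langle x,y_H|\psi^\sigma\rangle$. Alice's decoded string $\hat y_C$ is a function $w(d)$. Let $\mathcal G$ be the set of $d$ for which decoding succeeds with $\hat y_H=\bar y_H$.

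The adversary answers the challenge with an instrument on $E$. Let $\mathcal N_w$ be the branch in which every answer equals $G_jw_j$, averaged over the recorded challenge. Correct answers have XOR equal to $Gw:=\bigoplus_{j\in C}G_jw_j$, and this $G$ is a uniformly random linear map. Let $\{P^G_v\}$ be the POVM for the XOR of her answers. Then $\mathcal N_w^\dagger(I)\le O_w$.

We also give $w$ to the adversary, so she can compute Alice's keys for $C$. The accepted state is

$$\rho=\int_{\mathcal G}|\bar y_H\rangle\langle\bar y_H|\otimes|\sigma,w\rangle\langle\sigma,w|\otimes\mathcal N_w(\phi_d\phi_d^\dagger),\qquad w=w(d),$$

where the integral includes the sum over $\sigma$.

*Step 3: projection.* Define $\rho'$ by replacing $\phi_d$ with $\Pi_w\phi_d$. Under a Stinespring dilation of $\mathcal N_w$, the difference of the two vectors has squared norm at most

$$\langle\phi_d|(I-\Pi_w)O_w(I-\Pi_w)|\phi_d\rangle\le2^{1-k}\|\phi_d\|^2 .$$

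Therefore $\|\rho-\rho'\|_1\le2\cdot2^{(1-k)/2}$.

*Step 4: a virtual announcement.* By Lemma 1, the vectors $\psi^{\sigma,w}=2^{-k}\Pi_w\psi^\sigma$ satisfy $\sum_{\sigma,w}\|\psi^{\sigma,w}\|^2\le1$. They describe an adversary who announces $w$ by acting on $E$ alone. Apply the Proposition to each of them, with

$$\mathcal E=\{(x,y_H):d\in\mathcal G,\ w(d)=w\},$$

and call the resulting state $\omega^{\sigma,w}$. Then $\rho'=4^k\bigoplus_{\sigma,w}\mathcal N_w(\omega^{\sigma,w})$, so $\mathfrak D(\rho')\le 2^{(N+2)k}e^{-c_1n}$. Altogether,

$$\varepsilon\le N2^{-k}+2\cdot2^{(1-k)/2}+2^{(N+2)k}e^{-c_1n}.$$

Any $0<\kappa<c_1/(N+2)$ makes this exponentially small. If $C$ is empty, the same argument applies with $\Pi_w=I$. ∎

### Completeness

This is the random-binning argument of Slepian and Wolf [17]. In an honest run the data are independent Gaussian vectors, and rounding changes their second moments by $O(\delta^2)$. The true record therefore passes the test except with exponentially small probability. For large $n$, no passing record contains an end point of the grid. All of its rounding cells thus have side $\Delta$.

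Fix $x$, a nonempty set $S$ and $\bar y_{S^c}$. Throughout the cell of any passing candidate $\hat y_S$, the conditional Gaussian density of $y_S$ is at least $e^{-n[h(Y_S|XY_{S^c})+O(\delta)]}$. The number of candidates is therefore at most

$$\Delta^{-2n|S|}\,e^{n[h(Y_S|XY_{S^c})+O(\delta)]}.$$

A candidate that is wrong for exactly the users in $S$ has the right syndromes with probability $2^{-m(S)}$. Equation (3) and a union bound prove Theorem 1(ii) for small $\delta$. ∎

## Supplementary Information

Constants in $O(\delta)$ depend only on $\gamma$, the seeds and $N$. We write a Gaussian measurement on $m$ modes as $M(dv)=|v\rangle\langle v|\,dv$. Here $(4\pi)^{m/2}|v\rangle$ is the normalized seed state displaced to mean $v$.

### Supplementary Note 1: The test confines the state

**Lemma 2.** *Let $\tau$ be a zero-mean Gaussian state with covariance $\gamma'$, where $\|\gamma'\|=O(1)$ and $\gamma'-\delta I$ is a valid covariance matrix. Measure $n$ systems with seed $\Gamma$. Let $\mathcal E$ be a set of outcome sequences whose empirical second moments lie within $O(\delta)$ of $\gamma'+\Gamma$. Then there are $\xi=O(\delta\ln(1/\delta))$ and $c_0>0$, independent of $n$ and $\mathcal E$, such that*

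$$\|M^{\otimes n}(\mathcal E)^{1/2}P_\pm\|\le e^{-c_0n}.$$

*Here $P_+$ projects onto $-\ln\tau^{\otimes n}>n(\mathsf S(\tau)+\xi)$, and $P_-$ onto $-\ln\tau^{\otimes n}<n(\mathsf S(\tau)-\xi)$.*

*Proof.* Take the Williamson form $\gamma'=\Lambda(\bigoplus_j\nu_jI_2)\Lambda^T$. Since $\Lambda\Lambda^T\le\gamma'$ and $\Lambda$ is symplectic, $\|\Lambda^{-1}\|^2=\|\Lambda\|^2\le\|\gamma'\|$. Conjugating the uncertainty relation for $\gamma'-\delta I$ by $\Lambda^{-1}$ gives $\nu_j\ge1+\delta/\|\gamma'\|$.

Transform the modes, outcomes and seed to these normal coordinates. Then $-\ln\tau=\hat H+\text{const}$, where

$$\hat H=\sum_j\omega_j\hat n_j,\qquad\omega_j=\ln\frac{\nu_j+1}{\nu_j-1}=O(\ln(1/\delta)).$$

Let $\bar H=\mathrm{tr}\,\tau\hat H$ and $\Omega=\bigoplus_j\omega_jI_2$, and define

$$q(v)=\tfrac14\big[v^T\Omega v-\mathrm{tr}\,\Omega\Gamma\big]-\tfrac12\sum_j\omega_j .$$

The mean of $q$ under the outcome distribution of $\tau$ is $\bar H$. We can therefore choose $\xi=O(\delta\ln(1/\delta))$ so that $|\frac1n\sum_tq(v_t)-\bar H|\le\xi/2$ on $\mathcal E$.

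Put $\theta_j=\tanh(b\omega_j/2)$ and $\Theta=\bigoplus_j\theta_jI_2$. For small $b>0$, the thermal state proportional to $e^{-b\hat H}$ has covariance $\Theta^{-1}>\Gamma$. It is thus a Gaussian mixture of displaced seed states, which gives

$$e^{-b\hat H}=\int J_b(v)\,M(dv),\qquad J_b(v)=\frac{\prod_j(1+\theta_j)}{\sqrt{\det(I-\Theta\Gamma)}}\;e^{-\frac12v^T(I-\Theta\Gamma)^{-1}\Theta v}. \tag{11}$$

Every Fock matrix element of $|v\rangle\langle v|$ is a polynomial times one fixed decaying Gaussian. The matrix elements of both sides of Eq. (11) are therefore analytic in a common disc around $b=0$. So Eq. (11) also holds for small $b<0$, as an identity of forms on finite combinations of Fock states.

Expanding gives $\ln J_b(v)=-b\,q(v)+O(b^2)(1+|v|^2)$, with a constant that may depend on $\delta$. On $\mathcal E$, for some $a$ independent of $n$,

$$\prod_tJ_b(v_t)\ge\exp\big[-n\big(b\bar H+|b|\xi/2+ab^2\big)\big].$$

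Take $b>0$ for $P_+$ and $b<0$ for $P_-$. Let $\phi$ be a finite Fock combination in the range of the projector. Since $J_b>0$,

$$\langle\phi|M^{\otimes n}(\mathcal E)|\phi\rangle\le e^{n(b\bar H+|b|\xi/2+ab^2)}\langle\phi|e^{-b\sum_t\hat H_t}|\phi\rangle\le e^{-n(|b|\xi/2-ab^2)}\|\phi\|^2 .$$

Choose $|b|$ small, and extend to the whole range by density. ∎

### Supplementary Note 2: The adversary's uncertainty

**Lemma 3.** *In the setting of the Proposition, let $S\subseteq H$ be nonempty, and let $\omega^S$ be the marginal of $\omega$ on $\bar y_SE$. Let $\psi_E$ be the reduced state of $\psi$. There is a positive classical-quantum operator $\omega'$ with $\mathrm{tr}\,\omega'\le\|\psi\|^2$ and*

$$\|\omega^S-\omega'\|_1\le4e^{-c_0n}\|\psi\|^2,\qquad\omega'_{\bar y_S}\le\lambda_S\psi_E\quad\text{for all }\bar y_S,$$

*where $\lambda_S=\Delta^{2n|S|}e^{-n[h(Y_S|EY_C)-\epsilon(\delta)]}$ and $\epsilon(\delta)\to0$ as $\delta\to0$.*

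*Proof.* The argument uses a pair of typical projectors, as in Ref. [18]. Lemma 2 replaces the assumption of independent rounds.

In the design state, conditioning on $Y_C$ leaves $AB_H$ in a Gaussian state with a fixed covariance $\gamma_0$ and a mean linear in $Y_C$. Subtract from each honest outcome this linear function, evaluated on $w$. This amounts to displacing $\psi$ on $A^nB_H^n$, which leaves $\psi_E$ unchanged. By Eq. (1) and the Schur complement formula, the shifted outcomes on $\mathcal E$ have second moments within $O(\delta)$ of $\gamma_0$ plus the honest seeds.

Let $\tau$ be the zero-mean Gaussian state with covariance $\gamma_0+\delta I$. Put $Q=AB_{H\setminus S}$, and write $r$ for the outcomes on $Q^n$ and $y$ for those on $B_S^n$. Then

$$\langle y|\tau^{\otimes n}|y\rangle=p(y)\,\tau_y,$$

where $p$ is a Gaussian density and $\tau_y$ is a displaced copy of $\tau_Q^{\otimes n}$ for a fixed Gaussian state $\tau_Q$. The covariance of $\tau_Q$ is a Schur complement. It exceeds the one obtained from $\gamma_0$ by at least $\delta I$, so Lemma 2 applies to $\tau_Q$ too.

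Let $\Pi$ project onto $-\ln\tau^{\otimes n}\le n(\mathsf S(\tau)+\xi)$. Let $\Pi_y$ project onto $-\ln\tau_y\ge n(\mathsf S(\tau_Q)-\xi)$. Compare the $E$-valued functions

$$\phi(r,y)=\langle r|\langle y|\psi\rangle,\qquad\phi'(r,y)=\langle r|\,\Pi_y\langle y|\,\Pi\,|\psi\rangle .$$

By Lemma 2, inserting $\Pi$ changes $\phi$ by at most $e^{-c_0n}\|\psi\|$ in $L^2(\mathcal E)$. Now fix $y$. On the corresponding section of $\mathcal E$, the outcomes $r$ minus their conditional means satisfy the hypothesis of Lemma 2 for $\tau_Q$. Inserting $\Pi_y$ and integrating over $y$ thus costs at most another $e^{-c_0n}\|\psi\|$.

Define $\omega'$ from $\phi'$ as $\omega^S$ is defined from $\phi$. Both functions have norm at most $\|\psi\|$, which gives the trace and distance bounds.

For each $y$, extending the $r$-integral to all outcomes gives

$$\int_{\mathcal E_y}\phi'\phi'^\dagger\,dr\le\mathrm{tr}_{A^nB_H^n}\big[\Pi(\Pi_y\otimes|y\rangle\langle y|)\Pi\,\psi\psi^\dagger\big]\le\big\|\Pi_y\langle y|\Pi|y\rangle\Pi_y\big\|\,\psi_E .$$

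We have $\Pi\le e^{n(\mathsf S(\tau)+\xi)}\tau^{\otimes n}$ and $\Pi_y\tau_y\Pi_y\le e^{-n(\mathsf S(\tau_Q)-\xi)}I$. The norm is therefore at most

$$p(y)\,e^{n[\mathsf S(\tau)-\mathsf S(\tau_Q)+2\xi]}.$$

If the section $\mathcal E_y$ is nonempty, the moment condition gives $p(y)\le e^{-n[h(Y_S|Y_C)-O(\delta)]}$. As $\delta\to0$, the entropies $\mathsf S(\tau)$ and $\mathsf S(\tau_Q)$ converge to those in Eq. (2). Integrating over a cell of volume $\Delta^{2n|S|}$ completes the proof. ∎

### Supplementary Note 3: Joint privacy amplification

We prove the Proposition using the telescoping expansion of Ref. [19]. Write Bob $i$'s hashing channel as $\mathfrak u_i+\mathfrak d_i$, where $\mathfrak u_i$ discards its input and outputs a uniform key. With $\mathfrak d_S=\bigotimes_{i\in S}\mathfrak d_i$, expanding the product over $H$ gives

$$\mathfrak D(\omega)\le\sum_{\emptyset\ne S\subseteq H}\mathbb E_F\|\mathfrak d_S(\omega^S)\|_1 .$$

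In each term, replace $\omega^S$ by its own $\omega'$ from Lemma 3. This costs at most $2^{|S|}\cdot4e^{-c_0n}\|\psi\|^2$.

For $Z=\mathfrak d_S(\omega')$, Hölder's inequality gives, as in the leftover hash lemma [20],

$$\|Z\|_1\le\sqrt{2^{\ell(S)}\,\mathrm{tr}\,\psi_E}\;\big\|\psi_E^{-1/4}Z\psi_E^{-1/4}\big\|_2 .$$

Equation (10) applies independently to each $F_i$ and removes all cross terms. Hence

$$\mathbb E_F\big\|\psi_E^{-1/4}Z\psi_E^{-1/4}\big\|_2^2\le\sum_{\bar y_S}\mathrm{tr}\big(\psi_E^{-1/2}\omega'_{\bar y_S}\psi_E^{-1/2}\omega'_{\bar y_S}\big)\le\lambda_S\|\psi\|^2,$$

and $\mathbb E_F\|Z\|_1\le(2^{\ell(S)}\lambda_S)^{1/2}\|\psi\|^2$.

Let $a_0>0$ be the smallest slack in Eq. (4), and choose $\delta$ with $\epsilon(\delta)\le a_0/2$. The powers of $\Delta$ cancel, leaving

$$2^{\ell(S)}\lambda_S\le2^{N(k+2)}e^{-na_0/2}.$$

Summing over $S$ proves the Proposition with any $c_1<\min\{c_0,a_0/4\}$. ∎

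### Supplementary Note 4: Rates on the pure-loss network

Let all Bobs use the same $\zeta$, and let $h_0$ be the entropy of one outcome on the vacuum. For a set $U$ of users, put

$$u=\eta_U,\qquad u_x=\frac{u}{1+\zeta},\qquad u_p=\frac{u\zeta}{1+\zeta},\qquad W=V-1.$$

Alice's average state is a mixture of coherent states whose quadrature means have variance $W$. Given $Y_U$, their variances become $W/(1+u_xW)$ and $W/(1+u_pW)$. Eve's conditional state therefore has symplectic eigenvalue

$$\nu(u)=\sqrt{\Big(1+\frac{\eta_EW}{1+u_xW}\Big)\Big(1+\frac{\eta_EW}{1+u_pW}\Big)} .$$

It follows that $h(Y_U|E)=|U|h_0+\Phi(u)$, where

$$\Phi(u)=\tfrac12\ln\big[(1+u_xW)(1+u_pW)\big]+g\Big(\frac{\nu(u)-1}2\Big)-g\Big(\frac{\eta_EW}2\Big).$$

Given $X$, the covariance of each quadrature of $Y_U$ is a rank-one perturbation of its vacuum value. Taking determinants gives $h(Y_U|X)=|U|h_0-\Psi(u)$, where

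$$\Psi(u)=-\tfrac12\ln\big\{[1-(1-V_s)u_x]\,[1+(V_s^{-1}-1)u_p]\big\}.$$

Set $s_i=h_0-r'_i$ and $R=r+r'$. By the chain rule, Eqs. (3) and (4) become

$$r'(S)<\Psi(T)-\Psi(T-\eta_S),\qquad r(S)<\Phi(\eta_S+\eta_C)-\Phi(\eta_C). \tag{12}$$

*Coherent states.* For $\zeta=V_s=1$ and $W=2\mu$, we have $\Psi=0$ and $\Phi=\Phi_\mu$. With $z=\eta_E\mu/(1+u\mu)$,

$$\Phi_\mu'(u)=\frac1{\eta_E}\int_0^1\frac{zt}{z+t}\,dt .$$

So $\Phi_\mu$ is strictly increasing and strictly concave, and $\Phi_\mu'\le1/(2\eta_E)$. Letting $r'\uparrow0$ in Eq. (12) proves achievability in Theorem 2. As $\mu\to\infty$,

$$\Phi_\mu(u)\to\Big(1+\frac{\eta_E}{u}\Big)\ln\Big(1+\frac u{\eta_E}\Big)-1,$$

which gives the coherent-state entries of Table I.

*Squeezed states.* Let $\zeta\to0$ and then $V\to\infty$, at fixed $V_s$. Using $g(z)=\ln z+1+o(1)$ for large $z$, we obtain

$$\Phi(u)\to\tfrac12\ln(1+u/\eta_E),\qquad\Psi(u)\to-\tfrac12\ln[1-(1-V_s)u].$$

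As $V_s\to0$, the right-hand sides of Eq. (12) tend to

$$\tfrac12\ln\Big(1+\frac{\eta_S}{\eta_E}\Big)\qquad\text{and}\qquad\tfrac12\ln\Big(1+\frac{\eta_S}{\eta_E+\eta_C}\Big).$$

These are positive, and there are finitely many constraints. Any $r'\in\frac12\mathcal P_\emptyset$ and $r\in\frac12\bigcap_C\mathcal P_C$, scaled by a factor below 1, thus satisfy Eq. (12) at finite parameters. This proves Eq. (8).

In the symmetric case, the limiting $\Psi$ is convex and the limiting $\Phi$ is concave. We may therefore approach $r'_i=\Psi(T)/N$ and $r_i=\Phi(T)-\Phi(T-\eta)=-\frac12\ln(1-\eta)$. This proves Eq. (9). ∎

*Comparisons.* At $V_s\to0$, Eq. (9) gives $NR\ge(T+L)/2$. Next,

$$\frac{T+L}2-\Big(\frac LT-1\Big)=\frac T2-\sum_{j\ge2}\Big(\frac1{j+1}-\frac1{2j}\Big)T^j .$$

Divided by $T$, this is decreasing, and it is still positive at $T=0.9$.

The total of Ref. [3] is at most $N\Phi_\mu(\eta)\le T/[2(1-T)]$. The function $T+L-T/(1-T)$ starts at zero, rises and then falls. It is still positive at $T=0.6$.

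### Supplementary Note 5: Converse for coherent states

We adapt the conditional mutual information bound [21]. Fix $C$ and $S\subseteq C^c$, and let the coalition follow the protocol. Divide the systems into three groups:

- $U_1$ holds the data of Alice and of the users outside $S\cup C$.
- $U_2$ holds the data of $S$.
- $Z$ holds Eve's modes, the data of $C$ and the transcript.

Initially $\mathcal I=I(U_1:U_2|Z)$ is at most the total pad length of $S$. Local processing and public messages do not increase it.

Consider one pulse with amplitude $\alpha$, a function of $U_1$. Given $\alpha$, all outputs are independent. The outcomes added to $U_1$ therefore count as local processing. The new side information $Z'=EY_C$ can be prepared from $U_1$, so $I(U_1:U_2|ZZ')\le\mathcal I$. Hence

$$I(U_1:U_2Y_S|ZZ')\le\mathcal I+I(U_1:Y_S|U_2ZZ')\le\mathcal I+f(P).$$

Here $P$ is the distribution of $\alpha$, and $f(P)=h(Y_S|EY_C)_P-|S|h_0$.

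The function $f$ is concave and invariant under rotations and displacements of $\alpha$. So we may average $P$ over rounds and phases, and add Gaussian noise until $\mathbb E|\alpha|^2=\mu$, without decreasing the bound. The resulting state $\rho$ has the same first and second moments as the state $\rho^G$ for Gaussian modulation $P_G$. Since $\ln\rho^G$ is quadratic, data processing for the relative entropy gives

$$f(P)-f(P_G)=D(\rho_{Y_CE}\|\rho^G_{Y_CE})-D(\rho_{Y_SY_CE}\|\rho^G_{Y_SY_CE})\le0 .$$

After $n$ pulses, $\mathcal I$ therefore exceeds the pad length by at most $n[\Phi_\mu(\eta_S+\eta_C)-\Phi_\mu(\eta_C)]$.

Suppose the security error and the abort probability are at most $\varepsilon$. Continuity of conditional entropy [22] gives

$$\mathcal I\ge I(K_S^A:K_S^B|Z)\ge(1-O(\varepsilon))\,\ell(S)\ln2-O(1).$$

Subtracting the pads and letting $n\to\infty$ and $\varepsilon\to0$ proves Eq. (7). ∎

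### Supplementary Note 6: Trusted detectors

Model Bob $i$'s detector as a beam splitter of positive transmittance with a vacuum input, followed by the ideal measurement. Call the unused output $D_i$. For heterodyne detection, electronic noise is equivalent to further loss after rescaling the outcome. Theorem 1 then holds with $Y$ denoting the lossy outcomes, with their covariance in Eq. (1), and with $E$ replaced by $ED_C$ in Eq. (4). Only the honest users' detectors are trusted.

To see this, virtually measure each honest $D_i$ with Bob $i$'s seed. The two outcomes are a rotation of $(y_i^\circ,z_i)$. Here $y_i^\circ$ is the ideal outcome on $B_i$, and $z_i$ is independent Gaussian noise.

Fix $(x,y^\circ_H,w)$. By Gaussian concentration, two bounds hold except with probability exponentially small in $n$. The second moments of $z_H$ lie within $\delta$ of their means. Its cross moments with $(x,y_H^\circ,w)$ are at most $\delta$ times the root-mean-square size of those data.

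On this event, passing the test bounds that size by a constant. It then fixes all second moments of the enlarged record to within $O(\delta)$. Lemma 3 now applies with $D_H$ included in $Q$, and the rest of the proof is unchanged. ∎
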